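\documentclass{article}

\usepackage[australian]{babel}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\setenumerate[1]{label=\arabic*)}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\KK}{\textnormal{KK}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\renewcommand{\bar}[1]{\overline{#1}}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\dist}{dist}

\title{Locally bounded perturbations via bounded truncations}
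\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
A theorem of van den Dungen states that, in the presence of a suitable approximate identity, the sum of a regular self-adjoint operator and a locally bounded symmetric operator on a Hilbert module has regular self-adjoint closure. We give a short proof which takes place on the module itself and does not use the local-global principle. One algebraic identity replaces the perturbation by a bounded one, up to a uniformly bounded error, and the theorem then follows from the usual range criterion. We also show directly that the Kasparov class is stable under such perturbations, without appealing to Kucerovsky's theorem.
\end{abstract}

\section{Introduction}

On a complete Riemannian manifold, adding a smooth symmetric potential to a Dirac operator does not affect essential self-adjointness, however fast the potential grows \cite{Che73}. Van den Dungen \cite[Theorem 3.5]{Dun18} extended this fact to a regular self-adjoint operator $\D$ and a symmetric operator $M$ on a Hilbert module. The cut-off functions on the manifold are replaced by an approximate identity $\{\phi_k\}_{k\in\N}$ whose commutators with $\D$ and with $M$ are uniformly bounded. If each $M\phi_k$ is bounded, then the closure of $\D+\bar M$ is regular and self-adjoint.

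The argument in \cite{Dun18}, which is the only proof known to us, passes to Hilbert spaces by localising at representations of the coefficient algebra. There one controls the domain of the adjoint of the sum, and obtains self-adjointness by weak compactness. One then has to identify the closure of the sum of the localisations with the localisation of the sum, and return to the module through the local-global principle of Pierrot \cite{Pie06} (see also \cite{KL12}).

In this article we show that all of these steps can be omitted. We recall the definitions in Section \ref{sec:approx}, and give the proof in Section \ref{sec:pert}. It rests on the observation that there are \emph{bounded} self-adjoint operators $N_k$ for which $M\phi_k^2-\phi_k^2N_k$ is bounded uniformly in $k$ (Lemma \ref{lem:trunc}). Consequently, for large real $\lambda$, the operator $\phi_k^2(\D+N_k+i\lambda)^{-1}$ is an approximate right inverse of $\D+\bar M+i\lambda$. This forces the range to be dense, which gives self-adjointness and regularity at once (Theorem \ref{thm:main}). The only external input is the range criterion from Lance's book \cite{Lan95}.

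In Section \ref{sec:KK} we turn to the principal application \cite[Theorem 4.2]{Dun18}, the stability of unbounded Kasparov modules under locally bounded perturbations. Its original proof uses Kucerovsky's characterisation of the Kasparov product \cite{Kuc97}. We use instead one resolvent identity, which also shows that the two bounded transforms differ by a locally compact operator. Locally bounded perturbations have more recently been studied in connection with bordisms of unbounded cycles in \cite{DGM26}.

Let us indicate which ideas are borrowed. Comparing an operator with versions of itself in which the potential has been cut off is classical for Schr\"odinger operators; see \cite{Cyc82} and the work of Simader and Brezis discussed there. On Hilbert modules, direct proofs that the range is dense were given by Mesland \cite[Theorem 6.1.8]{Mes14} and by Lesch and Mesland \cite{LM19} for sums of almost or weakly anticommuting operators. These results require control of the (anti)commutator of the two summands, which is not available here. Kaad and van Suijlekom \cite[\S4]{KS19} treat operators of the form $x\D x^*$ by intertwining resolvents at a large imaginary parameter. The integral argument in Section \ref{sec:KK} is that of Baaj and Julg \cite{BJ83}, applied to two operators instead of one. Our contribution is Lemma \ref{lem:trunc} and its use in the proof of Theorem \ref{thm:main}.

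\section{Approximate identities and closures}
\label{sec:approx}

Let $E$ be a Hilbert module over a $C^*$-algebra $B$, and let $\End_B(E)$ denote the adjointable operators on $E$. All operators are $B$-linear, and symmetric operators are densely defined. A symmetric operator $S$ has a symmetric closure $\bar S$. If an operator is bounded on its domain, its norm is taken over that domain.

We use the following \emph{range criterion} \cite[Lemmas 9.7 and 9.8]{Lan95}. For a symmetric operator $S$ and any fixed $\lambda>0$, the closure $\bar S$ is regular and self-adjoint if and only if both $S+i\lambda$ and $S-i\lambda$ have dense range. In that case $\bar S\pm i\lambda$ are bijective, and their inverses are adjointable with norm at most $1/\lambda$.

In particular, if $\D$ is regular and self-adjoint and $N=N^*\in\End_B(E)$, then $\D+N$ is regular and self-adjoint on $\Dom\D$. Indeed, it is closed and symmetric, and $\D+N\pm i\lambda=\big(1+N(\D\pm i\lambda)^{-1}\big)(\D\pm i\lambda)$ is surjective for $\lambda>\|N\|$. Applying the criterion to $\D+N$, we obtain a bound which does not depend on $N$:
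\begin{equation}
\label{eq:res_bound}
\big\|(\D+N+i\lambda)^{-1}\big\|\leq|\lambda|^{-1}\qquad\text{for all }\lambda\in\R\setminus\{0\}.
\end{equation}

The next definition is that of \cite{Dun18} (following \cite{MR16}), specialised to self-adjoint $\D$.

\begin{defn}
An \emph{approximate identity} on $E$ is a sequence of self-adjoint operators $\phi_k\in\End_B(E)$ with $\phi_k\xi\to\xi$ for every $\xi\in E$. It is \emph{adequate} for a self-adjoint operator $\D$ if each $\phi_k$ preserves $\Dom\D$ and $\sup_k\|[\D,\phi_k]\|<\infty$. A densely defined operator $M$ is \emph{locally bounded} with respect to $\{\phi_k\}$ if each $\phi_k$ preserves $\Dom M$ and each $M\phi_k$ is bounded on $\Dom M$.
\end{defn}

Bounds of this kind pass to the closure.

\begin{lem}
\label{lem:closure}
Let $S$ be symmetric, let $a,a'\in\End_B(E)$, and suppose that $a$ preserves $\Dom S$.
\begin{enumerate}
\item If $Sa$ is bounded on $\Dom S$, then $aE\subset\Dom\bar S$, and $\bar Sa$ is bounded on $E$.
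\item If $Sa-a'S$ is bounded on $\Dom S$, then $a$ preserves $\Dom\bar S$, and $\bar Sa-a'\bar S$ is bounded on $\Dom\bar S$ with the same norm.
\end{enumerate}
\end{lem}
\begin{proof}
Approximate $\xi\in E$ in norm (for the first statement), or $\xi\in\Dom\bar S$ in graph norm (for the second), by $\xi_n\in\Dom S$. In both cases $a\xi_n\to a\xi$ and $Sa\xi_n$ is Cauchy. Hence $a\xi\in\Dom\bar S$ and $Sa\xi_n\to\bar Sa\xi$, and the bounds hold in the limit.
\end{proof}

\section{Locally bounded perturbations}
\label{sec:pert}

We first construct the bounded truncations. Their norms may be very large, but by \eqref{eq:res_bound} this will not matter.

\begin{lem}
\label{lem:trunc}
Let $M$ be a symmetric operator on $E$, and let $\phi=\phi^*\in\End_B(E)$. Suppose that $\phi E\subset\Dom M$, and that $M\phi$ and $[M,\phi^2]$ are bounded. Then there is a self-adjoint $N\in\End_B(E)$ such that
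\[
\|M\phi^2-\phi^2N\|\leq\|[M,\phi^2]\|+1 .
\]
\end{lem}
\begin{proof}
For $\eps>0$, the operator $g:=\phi^2(\phi^2+\eps^2)^{-1}$ is a self-adjoint contraction with range in $\Dom M$, and
\[
\|Mg\|\leq\|M\phi\|\,\big\|\phi(\phi^2+\eps^2)^{-1}\big\|\leq\frac{\|M\phi\|}{2\eps}.
\]
The operator $N:=gMg$ is bounded, everywhere defined and symmetric, so it is a self-adjoint element of $\End_B(E)$. Since $\phi^2=\phi^2g+\eps^2g$, we have
\[
M\phi^2-\phi^2N=M(\phi^2g+\eps^2g)-(\phi^2-\eps^2g)Mg=[M,\phi^2]\,g+\eps^2(1+g)Mg .
\]
The last term has norm at most $\eps\|M\phi\|$, which is less than $1$ for small $\eps$.
\end{proof}

We can now prove the perturbation theorem. The statement in \cite{Dun18} also assumes that $\Dom\D\cap\Dom M$ is dense, which we do not need.

\begin{thm}[{cf.\ \cite[Theorem 3.5]{Dun18}}]
\label{thm:main}
Let $\D$ be a regular self-adjoint operator on a Hilbert $B$-module $E$, with an adequate approximate identity $\{\phi_k\}_{k\in\N}$. Let $M$ be a symmetric operator which is locally bounded with respect to $\{\phi_k\}$ and satisfies $\sup_k\|[M,\phi_k]\|<\infty$. Then $\bar{\D+\bar M}$ is regular and self-adjoint, and the linear span $\E$ of $\bigcup_k\phi_k\Dom\D$ is a core for it.

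If moreover $\phi_k\Dom\D\subset\Dom M$ for all $k$, then $\bar{\D+M}=\bar{\D+\bar M}$.
\end{thm}
\begin{proof}
By Lemma \ref{lem:closure}, we have $\phi_kE\subset\Dom\bar M$, each $\bar M\phi_k$ is bounded, and $\sup_k\|[\bar M,\phi_k]\|<\infty$. Thus $\E$ is a dense submodule contained in $\Dom\D\cap\Dom\bar M$, and $S:=(\D+\bar M)|_\E$ is symmetric.

The uniform boundedness principle gives $\sup_k\|\phi_k\|<\infty$. Hence $\phi_k^2\to1$ strongly, and by the Leibniz rule the commutators $[\D,\phi_k^2]$ and $[\bar M,\phi_k^2]$ are uniformly bounded. Lemma \ref{lem:trunc} therefore provides self-adjoint operators $N_k\in\End_B(E)$ and a constant $C>0$ such that
\[
\|[\D,\phi_k^2]\|+\|\bar M\phi_k^2-\phi_k^2N_k\|\leq C\qquad\text{for all }k .
\]

Let $\lambda=\pm2C$ and $V:=\Ran(S+i\lambda)$. Given $\xi\in E$, put $\psi_k:=(\D+N_k+i\lambda)^{-1}\xi\in\Dom\D$. Then $\phi_k^2\psi_k\in\E$, and
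\[
(S+i\lambda)\phi_k^2\psi_k=\phi_k^2\xi+\big([\D,\phi_k^2]+\bar M\phi_k^2-\phi_k^2N_k\big)\psi_k .
\]
By \eqref{eq:res_bound}, the last term has norm at most $\frac12\|\xi\|$. Letting $k\to\infty$, we find that
\[
\dist(\xi,V)\leq\tfrac12\|\xi\|\qquad\text{for every }\xi\in E .
\]
As in Riesz's lemma, we apply this to $\xi-\eta$ and take the infimum over $\eta\in V$, which gives $\dist(\xi,V)\leq\frac12\dist(\xi,V)$. So $V$ is dense for both signs of $\lambda$, and $\bar S$ is regular and self-adjoint by the range criterion.

A self-adjoint operator has no proper symmetric extension, so every symmetric extension of $S$ has closure $\bar S$. One such extension is $\D+\bar M$. If $\phi_k\Dom\D\subset\Dom M$ for all $k$, then $\D+M$ is another.
\end{proof}

\begin{remark}
The square in Lemma \ref{lem:trunc} cannot be removed. On $\ell^2(\N)$, let $Me_n=ne_n$ and $\phi_k=k(k+M)^{-1}$ for $k\geq1$. Then $M\phi_k$ is bounded and $[M,\phi_k]=0$. However, for every bounded operator $N$ we have $\la e_n|(M\phi_k-\phi_kN)e_n\ra\to k$ as $n\to\infty$, so that $\|M\phi_k-\phi_kN\|\geq k$.
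\end{remark}

\section{Stability of the Kasparov class}
\label{sec:KK}

In this section $A$ and $B$ are $\Z_2$-graded $C^*$-algebras, with $A$ separable and $B$ $\sigma$-unital. We write $[\cdot,\cdot]_\pm$ for the graded commutator.

\begin{defn}[\cite{BJ83}]
Let $E$ be a countably generated graded Hilbert $B$-module carrying a graded representation of $A$, let $\A\subset A$ be a dense $*$-subalgebra, and let $\D$ be an odd regular self-adjoint operator on $E$. We call $(\A,E_B,\D)$ an (even) \emph{unbounded Kasparov $A$-$B$-module} if
\begin{enumerate}
\item every $a\in\A$ preserves $\Dom\D$, and $[\D,a]_\pm$ is bounded;
\item $a(\D\pm i)^{-1}$ is compact for every $a\in A$.
\end{enumerate}
For an \emph{odd} module, all gradings are trivial and the parity condition on $\D$ is dropped.
\end{defn}

We need two standard facts. First, the bounded transform $F_\D:=\D(1+\D^2)^{-1/2}$ defines a Kasparov module, and in particular $[F_\D,a]_\pm$ is compact for all $a\in A$ (see \cite{BJ83} or \cite[Proposition 17.11.3]{Bla98}). Its class in $\KK$-theory is by definition the class of $(\A,E_B,\D)$. Second, if self-adjoint operators $F$ and $F'$ define Kasparov modules on the same bimodule, and $(F-F')a$ is compact for all $a\in A$, then the line segment from $F$ to $F'$ is an operator homotopy, so their classes agree \cite[Proposition 17.2.5]{Bla98}.

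\begin{thm}[{cf.\ \cite[Theorem 4.2]{Dun18}}]
\label{thm:KK}
Let $(\A,E_B,\D)$ be an even or odd unbounded Kasparov $A$-$B$-module. Let $M$ be a closed symmetric operator of the same degree as $\D$, such that every $a\in\A$ preserves $\Dom M$ and $Ma$ is bounded. Suppose that $\A$ contains an adequate approximate identity $\{\phi_k\}_{k\in\N}$ for $\D$ with $\sup_k\|[M,\phi_k]\|<\infty$, and write $T:=\bar{\D+M}$. Then $(\A,E_B,T)$ is an unbounded Kasparov $A$-$B$-module, and $(F_T-F_\D)a$ is compact for all $a\in A$. In particular, $(\A,E_B,T)$ and $(\A,E_B,\D)$ represent the same class.
\end{thm}
\begin{proof}
The operator $T$ is regular and self-adjoint by Theorem \ref{thm:main}, and it has the same degree as $\D$. Conjugation by the grading operator shows that the homogeneous components of elements of $\A$ also preserve $\Dom\D$ and $\Dom M$, and satisfy the same boundedness conditions. Let $a$ be such a component, and put $\sigma:=(-1)^{\deg a}$.

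By Lemma \ref{lem:closure}, the operators $Ma$ and $Ma^*$ are everywhere defined and bounded. Since $\la aM\xi|\eta\ra=\la\xi|Ma^*\eta\ra$ for $\xi\in\Dom M$ and $\eta\in E$, the operator $aM$ is bounded as well. Hence $[\D+M,a]_\pm$ is bounded on $\Dom\D\cap\Dom M$. Using Lemma \ref{lem:closure} again, $a$ preserves $\Dom T$ and $[T,a]_\pm$ is bounded.

Let $c$ be the bounded extension of $[\D,a]_\pm+Ma$ to $E$. It is adjointable, with adjoint extending $a^*M-\sigma[\D,a^*]_\pm$. For $z\in i\R\setminus\{0\}$ and $\xi\in\Dom\D$, we have $a\xi\in\Dom\D\cap\Dom M$ and $(T+z)a\xi=\sigma a(\D+\sigma z)\xi+c\xi$. Therefore
\begin{equation}
\label{eq:resolvent}
(T+z)^{-1}a-\sigma a(\D+\sigma z)^{-1}=-\sigma(T+z)^{-1}c\,(\D+\sigma z)^{-1}.
\end{equation}
For $b\in A$, the operator $(\D+\sigma z)^{-1}b$ is compact, so \eqref{eq:resolvent} shows that $(T+z)^{-1}ab$ is compact. The products $ab$ span a dense subspace of $A$. Taking adjoints, we conclude that $(\A,E_B,T)$ is an unbounded Kasparov module.

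To compare the bounded transforms, we use the formula
\[
\frac{x}{\sqrt{1+x^2}}=\frac1\pi\int_0^\infty\sum_{z=\pm i\sqrt{1+s^2}}(x+z)^{-1}\,ds\qquad(x\in\R).
\]
The partial integrals are bounded by $1$ and converge locally uniformly in $x$. Hence the formula holds, with a strongly convergent integral, when $x$ is replaced by $T$ or by $\D$. The sum is invariant under $z\mapsto\sigma z$, so \eqref{eq:resolvent} yields
\[
(F_Ta-\sigma aF_\D)\,b=-\frac\sigma\pi\int_0^\infty\sum_{z=\pm i\sqrt{1+s^2}}(T+z)^{-1}c\,(\D+\sigma z)^{-1}b\,ds .
\]
This integrand is compact, norm-continuous in $s$, and bounded in norm by $2\|c\|\|b\|(1+s^2)^{-1}$. Thus the integral is compact, and so is
\[
(F_T-F_\D)ab=(F_Ta-\sigma aF_\D)\,b-[F_\D,a]_\pm\,b .
\]
By density, the product of $F_T-F_\D$ with any element of $A$ is compact, and the two classes agree.
\end{proof}

\end{document}
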